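\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Twisted Jacquet modules: Speh representations of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $D$ be a central division algebra over a non-archimedean local field $F$ and let $\tau$ be an irreducible smooth representation of $D^\times$. We compute the character of $D^\times$ on the twisted Jacquet modules of the Speh and Steinberg representations of $\GL_2(D)$ attached to $\tau$, and we give a closed formula for their dimensions. These results hold for every $F$, $D$ and $\tau$. We deduce exactly when the Speh module is a character and exactly when it is $\bigwedge^2\tau$. We also prove the analogue for cubic division algebras of a conjecture of D. Prasad on quaternion algebras.
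\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a central division algebra of index $n$ over a non-archimedean local field $F$. An irreducible representation of $\GL_2(D)$ usually has many Whittaker functionals. They form the dual of its twisted Jacquet module, a finite-dimensional representation of $D^\times$ in which the Kirillov model takes its values. For a principal series, Prasad and Raghuram showed that this module is the tensor product of the inducing data \cite{PR00}. We determine how the tensor product is shared between the two constituents when the principal series is reducible.

Let $\tau$ be an irreducible smooth representation of $D^\times$, with dimension $d$, character $\Theta$ and central character $\omega_\tau$. Its Jacquet--Langlands transfer is given by a segment of length $m$ centred at a cuspidal representation $\rho$ of $\GL_\delta(F)$. Here $n=m\delta$, and $\delta$ is called the parametric degree of $\tau$. Write $\Nr$ and $\Tr$ for the reduced norm and trace, and put $\nu_\tau=|\Nr|_F^m$. The principal series $\tau\nu_\tau^{-1/2}\times\tau\nu_\tau^{1/2}$ has length two, with the Speh representation $\Sp(\tau)$ as a submodule and the generalized Steinberg representation $\St(\tau)$ as a quotient. Let $N\simeq D$ be the upper unipotent subgroup and let $\psi=\psi_F\circ\Tr$, where $\psi_F$ is a non-trivial character of $F$. The diagonal copy of $D^\times$ acts on spaces of $(N,\psi)$-coinvariants, and
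\[\Sp(\tau)_{N,\psi}\oplus\St(\tau)_{N,\psi}\simeq\tau\otimes\tau .\]
It is therefore enough to describe the first summand.

For $n=2$ and $d>1$, Prasad conjectured that it is $\omega_\tau\circ\Nr$ \cite{Pra01}. Nadimpalli and Sheth proved this in \cite{NS23}. For arbitrary $n$ they treated $\tau$ of depth zero. They showed that the dimension is then $d(d-1)/2$, that the module is $\bigwedge^2\tau$ for odd $d$, and they computed it for $d=2$. In characteristic zero, Cai's theorem \cite[Theorem 1.1]{Cai23} gives dimension one whenever $\delta=2$, and the work of Beuzart-Plessis and Wan \cite{BW19} relates the one-dimensional constituents of $\St(\tau)_{N,\psi}$ to Shalika models on $\GL_{2n}(F)$. In general the dimension is a coefficient of a local character expansion \cite{HV23}. In tame situations such coefficients can be approached through Shalika germs \cite{Mur96,KT22}. Prasad has recently asked for the dimensions of twisted Jacquet modules over division algebras, and for the cases of dimension one \cite[\S2]{Pra25}.

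Our first result covers all $F$, $D$ and $\tau$ (see Theorem \ref{projector}). Let $q$ be the cardinality of the residue field of $F$, $v$ the normalized valuation of $D$, and $U^j=1+\mathfrak p_D^j$. Let $t$ be the number of unramified characters $\chi$ of $D^\times$ with $\tau\chi\simeq\tau$. Put
\[\alpha=q^{-mt},\qquad c_0=t\,\frac{1+\alpha}{1-\alpha},\qquad a_j=\dim\operatorname{End}_{U^j}(\tau).\]
For $x,u\in D^\times$ with $0\le r=v(u)<t$, put
\[\ell(x)=v(\Tr x)-v(x),\qquad \lambda(u)=v(u-1)-q^{-m(t-r)}\,\frac{t-r+r\alpha}{(1-\alpha)^2}.\]

\begin{theorem}\label{intro1}
The dimension $d_{\Sp}$ of $\Sp(\tau)_{N,\psi}$ is
\[d_{\Sp}=\frac{d^2}{2c_0}\left(c_0+1-2\,\frac{\sum_{j\ge1}j\,a_jq^{-nj}}{\sum_{j\ge1}a_jq^{-nj}}\right).\]
The trace of $h\in D^\times$ on $\Sp(\tau)_{N,\psi}$ is
\[\frac{d_{\Sp}}{d^2}\,\Theta(h)^2-\frac{d^2(1-\alpha)^2}{c_0t^2\alpha}\int_{D^\times/F^\times}\int_{0\le v(u)<t}\ell(x)\lambda(u)\,\Theta(hu)\,\Theta(hxu^{-1}x^{-1})\,d^\times u\,d\dot x .\]
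The integral converges absolutely, and the Haar measures give volume $1$ to $\mathfrak o_D^\times$ and to $D^\times/F^\times$.
\end{theorem}

The two series can be summed. A defining sequence for the simple character in $\tau$ provides jumps $0=l_0<l_1<\dots<l_s$ and fields $E_1,\dots,E_s$, possibly wildly ramified over $F$ (see \S\ref{types}). Let $e_i$ and $f_i$ be the ramification index and residue degree of $E_i/F$. Put $(e_0,f_0)=(\delta/t,t)$ and $(e_{s+1},f_{s+1})=(1,1)$, and set
\[c_i=f_i\,\frac{q^{n/e_i}+1}{q^{n/e_i}-1},\qquad X_i=\prod_{k=1}^{i}q^{-n(l_k-l_{k-1})/[E_k:F]} .\]
For $i=0$ this agrees with the earlier definition of $c_0$. We obtain the following (see Theorem \ref{closed} and Corollary \ref{bounds}).

\begin{theorem}\label{intro2}
For every $\tau$,
\[d_{\Sp}=\frac{d^2}{2c_0}\sum_{i=0}^{s}(c_i-c_{i+1})X_i,\qquad\text{and}\qquad \frac{\delta(\delta-1)}2\le d_{\Sp}\le\frac{d(d-1)}2 .\]
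The module $\Sp(\tau)_{N,\psi}$ is one-dimensional if and only if $\delta=2$.
\end{theorem}

For $\delta\ge4$ and positive depth we describe the module by its character only, and do not list its irreducible constituents. In the following cases we can name it (see Theorems \ref{small} and \ref{exterior}).

\begin{theorem}\label{intro3}
\leavevmode
\begin{enumerate}
\item Assume that $n=\delta$ or that $F$ has characteristic zero. Then
\[\Sp(\tau)_{N,\psi}\simeq\begin{cases}\omega_\rho\circ\Nr&\text{if }\delta=2,\\ \tau^\vee\otimes(\omega_\rho\circ\Nr)&\text{if }\delta=3.\end{cases}\]
\item For any $F$, the module $\Sp(\tau)_{N,\psi}$ is isomorphic to $\bigwedge^2\tau$ if and only if $\tau$ is a twist of a depth-zero representation and either $d$ is odd or $\omega_\tau(-1)=(-1)^{n/d}$.
\end{enumerate}
\end{theorem}

The case $n=\delta=2$ of (1) is Prasad's conjecture. Our proof of that case uses neither germ expansions nor Shalika models. Theorem \ref{exterior} also gives the module in the remaining depth-zero cases.

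The standard intertwining operator induces a matrix-valued Gauss sum $M(z)$ on $\tau\otimes\tau$. This is a matrix version of Shahidi's local coefficient, and the idea of reading a Whittaker space off such a matrix is that of Kazhdan and Patterson \cite{KP84}. Instead of computing the rank of $M(z)$ from its entries, we compute $M(z)M(w)$ for independent $z$ and $w$. One derivative of this product at the point of reducibility is a multiple of an idempotent, and we take its trace. Simple characters are needed only to pass from Theorem \ref{intro1} to Theorem \ref{intro2}.

\section{Preliminaries}

We keep the notation of the introduction.

\subsection{}\label{measures}
Put $Q=q^n$, $U=\mathfrak o_D^\times$ and $|x|=Q^{-v(x)}$, and let $\varpi$ be a uniformizer of $D$. The measure $d^\times x$ gives $U$ volume $1$, so that $U^j$ has volume $(Q-1)^{-1}Q^{1-j}$. We set $dx=|x|\,d^\times x$. The isomorphism class of a twisted Jacquet module does not depend on $\psi_F$, so we take $\psi_F$ trivial on $\mathfrak p_F$ and not on $\mathfrak o_F$. Then $\psi$ is trivial on $\mathfrak p_D$ and not on $\mathfrak o_D$. If a function $\Phi$ on $D^\times$ is invariant under $U^{R+1}$, then
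\begin{equation}\label{shell}
\int_{v(x)=k}\psi(x)\Phi(x)\,d^\times x=0\qquad\text{for }k<-R .
\end{equation}
An integral over $D^\times$ against $\psi$ will always mean the sum over $k$ of the integrals over $v(x)=k$.

\subsection{}\label{tau}
Our results are compatible with twisting $\tau$ by a character, so we assume that $\tau$ is unitary. Put $z_0=q^{-m}$. Thus $\nu_\tau(x)=z_0^{v(x)}$ and $\alpha=z_0^t$. Put also
\[b_j=\int_{U^j}|\Theta(u)|^2\,d^\times u=\frac{a_j}{(Q-1)Q^{j-1}},\qquad S=\sum_{j\ge1}b_j,\qquad S'=\sum_{j\ge1}jb_j .\]

By Clifford theory, $\tau|_U=\bigoplus_{i\in\mathbb Z/t\mathbb Z}\tau_i$, where the $\tau_i$ are irreducible and pairwise inequivalent and $\tau(\varpi)\tau_i=\tau_{i+1}$. The subspace $V_r=\bigoplus_i\tau_i\otimes\tau_{i+r}$ of $\tau\otimes\tau$ is $D^\times$-stable. Let $p_r$ be the orthogonal projection onto it, and let $P$ be the operator that exchanges the two factors of $\tau\otimes\tau$. Schur orthogonality on $U$, after writing $u=\varpi^ru'$, gives
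\begin{equation}\label{schur}
C_r:=\int_{v(u)=r}\tau(u)\otimes\tau(u^{-1})\,d^\times u=\frac td\,Pp_r .
\end{equation}
So $C_r$ depends only on $r$ modulo $t$. Its trace is $t$ if $t\mid r$, and $0$ otherwise.

For an endomorphism $A$ of $\tau\otimes\tau$, write $A^x=(1\otimes\tau(x))A(1\otimes\tau(x))^{-1}$. If $A$ commutes with the diagonal action of $D^\times$, then
\begin{equation}\label{average}
\int_{D^\times/F^\times}A^x\,d\dot x=\frac{\tr A}{d^2}\,\Id ,
\end{equation}
because the left side commutes with the irreducible action of $D^\times\times D^\times$.

\subsection{}\label{principal}
Let $B$ be the upper triangular subgroup of $\GL_2(D)$. Put $\bw=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\bn(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\pi_\pm=\tau\nu_\tau^{\pm1/2}\times\tau\nu_\tau^{\mp1/2}$. By \cite{Tad90} and the Langlands classification, the absolutely convergent integral
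\[\mathcal Jf(g)=P\int_Df(\bw\bn(x)g)\,dx\]
defines a map $\pi_+\to\pi_-$ with kernel $\St(\tau)$ and image $\Sp(\tau)$. The Jacquet integral
\[\Omega(f)=\int_{\mathfrak p_D^{-R}}f(\bw\bn(y))\psi(-y)\,dy\qquad(R\gg0)\]
induces isomorphisms $(\pi_\pm)_{N,\psi}\simeq\tau\otimes\tau$ of $D^\times$-representations. The functions supported in $B\bw N$ already map onto $\tau\otimes\tau$ (see \cite[Theorem 2.1]{PR00}).

All non-trivial characters of $N$ are conjugate under $B$. An irreducible representation with zero twisted Jacquet module is therefore trivial on $N$, and so is one-dimensional. In particular $\St(\tau)_{N,\psi}\ne0$.

\subsection{}\label{types}
The following facts are used only in \S\ref{dimensions}. They belong to the theory of simple characters of \cite{BK93}, as extended to division algebras in \cite{Bro98,Sec04,Sec05,SS08}. Let $[\mathfrak o_D,-v(\beta),0,\beta]$ be a simple stratum in $D$ with $E=F[\beta]\neq F$. Write $e$ and $f$ for the ramification index and residue degree of $E/F$. The centralizer $D_E$ of $E$ has $v(D_E^\times)=f\mathbb Z$, and its residue field has $q^{n/e}$ elements. The integer $l(\beta)=-k_0(\beta,\mathfrak o_D)$ is a positive multiple of $n/e$, hence of $f$. The stratum defines a group $J^1$, groups $H^j(\beta)=H^1(\beta)\cap U^j=1+\mathfrak h^j$, and sets of simple characters of the $H^j(\beta)$. Let $\theta$ be a simple character of $H^1=H^1(\beta)$.

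\begin{enumerate}
\item[(a)] The representation $\operatorname{Ind}_{H^1}^{U^1}\theta$ is isotypic. (It is a multiple of the irreducible representation induced from the Heisenberg representation of $J^1$.) Every simple character of $H^j$ extends to a simple character of $H^1$.

\item[(b)] For $1\le j\le l(\beta)$, the intertwining set of $\theta|_{H^j}$ in $D^\times$ is a group $I_j=D_E^\times(1+\mathfrak m_j)$ which normalizes $H^j$. Here the $\mathfrak m_j\subset\mathfrak p_D$ are lattices increasing with $j$, and $1+\mathfrak m_j$ is a group normalized by $D_E^\times$. There is an exact sequence
\[\mathfrak m_j\xrightarrow{\ \operatorname{ad}\beta\ }(\mathfrak h^j)^*\longrightarrow\mathfrak p_D^{1-j}\cap D_E\longrightarrow0,\]
where $*$ denotes the dual lattice for $\psi(xy)$ and the second map is a fixed tame corestriction. See \cite[Th\'eor\`eme 3.50]{Sec04} and \cite[\S2.10, Proposition 2.27]{SS08}, where $\mathfrak m_j$ carries the index $l(\beta)-j+1$.

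\item[(c)] If $\tau$ contains $\theta$, then $e=\delta/t$ and $f\mid t$. Extend a $\beta$-extension of $\theta$ to $D_E^\times J^1$ and induce to $D^\times$. The result is an irreducible representation containing $\theta$ with $\delta=ef$ and $t=f$. Its restriction to $U^1$ is multiplicity free of length $[D^\times:D_E^\times U^1]$. For the values of $\delta$ and $t$, see \cite[\S2]{BH11} and \cite[\S3.4]{MS14}.

\item[(d)] If $\tau$ is not a twist of a depth-zero representation, then it contains such a $\theta$. There is then a defining sequence $\beta=\beta_1,\dots,\beta_s$, with fields $E_i=F[\beta_i]\ne F$ and jumps $l_i=l(\beta_i)$ satisfying $0=l_0<l_1<\dots<l_s$. For $j>l_{i-1}$ we have $H^j(\beta)=H^j(\beta_i)$, and $\theta|_{H^j}$ is a simple character for $\beta_i$. The group $U^{l_s+1}$ acts on $\tau$ by scalars. Moreover $e_{i+1}\mid e_i$ and $f_{i+1}\mid f_i$, and the degrees $[E_i:F]$ strictly decrease.
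\end{enumerate}

If $\tau$ is a twist of a depth-zero representation, we put $s=0$. In that case $d=\delta=t$.

\section{Proof of the character formula}

Put
\[\Lambda=\int_{0\le v(u)<t}\lambda(u)\,\tau(u)\otimes\tau(u^{-1})\,d^\times u .\]

\begin{theorem}\label{projector}
We have $S=t^2\alpha/(1-\alpha)^2$ and $\tr\Lambda=0$. The operator
\[\Pi=\frac1{2c_0}\Bigl(c_0+1-\frac{2S'}S\Bigr)\Id-\frac{d^2}{c_0S}\int_{D^\times/F^\times}\ell(x)\Lambda^x\,d\dot x\]
is a $D^\times$-equivariant idempotent of $\tau\otimes\tau$ whose image is isomorphic to $\Sp(\tau)_{N,\psi}$.
\end{theorem}

Theorem \ref{intro1} follows on taking the traces of $\Pi$ and of $(\tau(h)\otimes\tau(h))\Pi$. The proof rests on three lemmas about the series
\[M(z)=\sum_{k\in\mathbb Z}M_kz^k,\qquad M_k=P\int_{v(x)=k}\psi(x)\,\tau(x)\otimes\tau(x^{-1})\,d^\times x .\]
Each $M_k$ commutes with $D^\times$. The substitution $x\mapsto-x$ leaves $\tau(x)\otimes\tau(x^{-1})$ unchanged, and this shows that $M_k$ is hermitian. By \eqref{shell} and \eqref{schur}, $M_k=0$ for $k\ll0$ and $M_k=(t/d)p_k$ for $k\ge1$. Hence $M(z)$ converges for $0<|z|<1$ to a rational function, whose poles in $\mathbb C^\times$ satisfy $z^t=1$, and
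\begin{equation}\label{residue}
\lim_{z\to1}(1-z)M(z)=d^{-1}\Id .
\end{equation}

\begin{lemma}\label{image}
The image of $M(z_0)$ is isomorphic to $\Sp(\tau)_{N,\psi}$, and its kernel is isomorphic to $\St(\tau)_{N,\psi}$.
\end{lemma}

\begin{proof}
Let $f\in\pi_+$ be supported in $B\bw N$. Replace $x$ by $x^{-1}$ in the definition of $\mathcal J$ and use
\[\bw\bn(x^{-1})\bw=\begin{pmatrix}-x&1\\0&x^{-1}\end{pmatrix}\bw\bn(x).\]
This gives
\[\mathcal Jf(\bw\bn(y))=\omega_\tau(-1)P\int_{D^\times}z_0^{v(x)}\bigl(\tau(x)\otimes\tau(x^{-1})\bigr)f(\bw\bn(x+y))\,d^\times x .\]
For large $R$, the function $y\mapsto f(\bw\bn(y))$ is supported in $\mathfrak p_D^{-R}$. The integral of $f(\bw\bn(x+y))\psi(-y)$ over $y\in\mathfrak p_D^{-R}$ is then $\psi(x)\Omega(f)$ if $x\in\mathfrak p_D^{-R}$, and $0$ otherwise. Thus $\Omega(\mathcal Jf)=\omega_\tau(-1)M(z_0)\Omega(f)$. The lemma follows from \S\ref{principal} and the exactness of the twisted Jacquet functor.
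\end{proof}

For $z,w\in\mathbb C^\times$ write $\zeta=zw$, and define
\begin{align*}
\kappa_r(z,w)&=\frac1{1-\zeta}\left(\frac{w^r}{1-w^t}+\frac{z^{t-r}}{1-z^t}\right)\qquad(0\le r<t),\\
K(z,w)&=\sum_{j\ge1}\zeta^{-j}\int_{U^j}\tau(u)\otimes\tau(u^{-1})\,d^\times u+\sum_{r=0}^{t-1}\kappa_r(z,w)C_r,\\
\varepsilon(\zeta)&=\frac{n(1-\zeta)(q\zeta^n-1)}{(q-1)(1-\zeta^n)} .
\end{align*}
The bracket in $\kappa_r$ vanishes when $\zeta=1$. So $K$ is holomorphic wherever $|\zeta|>Q^{-1}$, $z^t\ne1$ and $w^t\ne1$. The function $\varepsilon$ is holomorphic at $1$, with $\varepsilon(1)=1$.

\begin{lemma}\label{product}
As meromorphic functions on the domain $|\zeta|^n>q^{-1}$,
\[M(z)M(w)=\varepsilon(\zeta)\int_{D^\times/F^\times}\zeta^{-\ell(x)}K(z,w)^x\,d\dot x .\]
\end{lemma}

\begin{proof}
Since $\Tr$ is a non-zero $F$-linear form, the set where $\ell\ge nk$ has measure $O(q^{-k})$. Also $\ell\geq0$. So the right side is meromorphic on the stated domain. That domain is connected, and we may assume $|z|,|w|<1$.

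Moving $P$ across the first integral and changing the sign of its variable, we get
\[M_kM_l=\int_{v(a)=k}\int_{v(b)=l}\psi(b-a)\,\tau(a^{-1}b)\otimes\tau(ab^{-1})\,d^\times b\,d^\times a .\]
Put $b=au$ and then, for $u\ne1$, put $x=a(u-1)$. As $u-1$ commutes with $u$, we have $ab^{-1}=xu^{-1}x^{-1}$. Hence
\[M_kM_l=\int_{v(u)=l-k}\int_{v(x)=k+v(u-1)}\psi(x)\bigl(\tau(u)\otimes\tau(u^{-1})\bigr)^x\,d^\times x\,d^\times u .\]
Multiply by $z^kw^l=\zeta^{v(x)-v(u-1)}w^{v(u)}$ and sum over $k$ and $l$. The inner integral has norm at most $1$, and by \eqref{shell} it vanishes for $v(x)\ll0$ uniformly in $u$. The function $\zeta^{-v(u-1)}w^{v(u)}$ is integrable on $D^\times$. We may therefore integrate over $u$ first:
\[M(z)M(w)=\int_{D^\times}\psi(x)\zeta^{v(x)}A^x\,d^\times x,\qquad A=\int_{D^\times}\zeta^{-v(u-1)}w^{v(u)}\tau(u)\otimes\tau(u^{-1})\,d^\times u .\]
The weight in $A$ equals $w^{v(u)}$ if $v(u)>0$, and $z^{-v(u)}$ if $v(u)<0$. On $U$ it equals $1+(1-\zeta)\sum_{j=1}^{v(u-1)}\zeta^{-j}$. By the periodicity of $C_r$, this gives $A=(1-\zeta)K(z,w)$.

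Finally, $A^x$ depends only on $xF^\times$. Averaging over $\mathfrak o_F^\times$ replaces $\psi(x)$ by $g(v(\Tr x)/n)$, where $g(k)=1$ for $k>0$, $g(0)=-1/(q-1)$ and $g(k)=0$ for $k<0$. Summing over the powers of a uniformizer of $F$ then replaces $\psi(x)\zeta^{v(x)}$ by
\[\zeta^{-\ell(x)}\sum_kg(k)\zeta^{nk}=\zeta^{-\ell(x)}\frac{q\zeta^n-1}{(q-1)(1-\zeta^n)} .\]
What remains is an integral over $0\le v(x)<n$, and the measure on this set pushes forward to $n\,d\dot x$.
\end{proof}

By \eqref{average}, the mean of $K(z,w)^x$ over $x$ is the scalar
\begin{equation}\label{phi}
\phi(z,w)=\frac{\tr K(z,w)}{d^2}=\frac1{d^2}\left(\sum_{j\ge1}b_j\zeta^{-j}+\frac{t(1+\zeta+\dots+\zeta^{t-1})}{(1-z^t)(1-w^t)}\right).
\end{equation}

\begin{lemma}\label{scalar}
We have $S=t^2\alpha/(1-\alpha)^2$ and
\begin{equation}\label{functional}
M(z)M(z^{-1})=M(z^{-1})M(z)=\frac1{d^2}\left(S-\frac{t^2z^t}{(1-z^t)^2}\right)\Id .
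\end{equation}
Moreover, $M(z_0)$ is positive semi-definite.
\end{lemma}

\begin{proof}
Setting $\zeta=1$ in Lemma \ref{product} and \eqref{phi} gives \eqref{functional}. Since $\St(\tau)_{N,\psi}\ne0$, Lemma \ref{image} shows that $M(z_0)$ is not invertible. So \eqref{functional} vanishes at $z_0$, which gives the value of $S$. It then does not vanish for $z_0<z<1$. On this interval $M(z)$ is hermitian and invertible, and it is positive near $1$ by \eqref{residue}. It is therefore positive on the whole interval, and we let $z$ tend to $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{projector}]
Write $\dot M(z)=zM'(z)$. Applying $z\,d/dz$ to \eqref{functional} at $z_0$ gives
\[\dot M(z_0^{-1})M(z_0)-M(z_0^{-1})\dot M(z_0)=\frac{t^3\alpha(1+\alpha)}{d^2(1-\alpha)^3}\,\Id=\frac{c_0S}{d^2}\,\Id .\]
Multiply on the left by $M(z_0)$ and use $M(z_0)M(z_0^{-1})=0$. We find that
\[\Pi_1:=\frac{d^2}{c_0S}\,M(z_0)\dot M(z_0^{-1})\]
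satisfies $\Pi_1M(z_0)=M(z_0)$. The image of $\Pi_1$ is contained in that of $M(z_0)$. Hence $\Pi_1$ is an equivariant idempotent with the same image as $M(z_0)$. By Lemma \ref{image}, it remains to show that $\Pi_1=\Pi$ and $\tr\Lambda=0$.

L'H\^opital's rule in the variable $w$ gives
\[\kappa_r(z_0,z_0^{-1})=-z_0^{t-r}\,\frac{t-r+r\alpha}{(1-\alpha)^2}.\]
Thus $K(z_0,z_0^{-1})=\Lambda$, and $\tr\Lambda=d^2\phi(z_0,z_0^{-1})=0$. Now apply $\partial=w\,\partial/\partial w$ to Lemma \ref{product} at $(z_0,z_0^{-1})$. The derivative of $\varepsilon$ is multiplied by $\phi(z_0,z_0^{-1})=0$, so
\[M(z_0)\dot M(z_0^{-1})=(\partial\phi)(z_0,z_0^{-1})\,\Id-\int_{D^\times/F^\times}\ell(x)\Lambda^x\,d\dot x .\]
At this point the second term in the bracket of \eqref{phi} has value $-S$, and its logarithmic derivative under $\partial$ is
\[\frac{t-1}2-\frac t{1-\alpha}=-\frac{c_0+1}2 .\]
Therefore $d^2(\partial\phi)(z_0,z_0^{-1})=S(c_0+1)/2-S'$, and $\Pi_1=\Pi$.
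\end{proof}

\section{Further results}

\subsection{Dimension formulae}\label{dimensions}
We now evaluate $S'/S$ in terms of the data of \S\ref{types}(d). Put $T_j=\sum_{k\ge j}b_k$, so that $S=T_1$ and $S'=\sum_{j\ge1}T_j$.

\begin{theorem}\label{closed}
We have $T_{l_i+1}=SX_i$ for $0\le i\le s$, and
\[d_{\Sp}=\frac{d^2}{2c_0}\sum_{i=0}^s(c_i-c_{i+1})X_i .\]
\end{theorem}

We first compute $b_j/b_{j+1}$ below the first jump. The value of $S$ in Lemma \ref{scalar}, applied to auxiliary representations, will then take care of the jumps.

\begin{lemma}\label{ratio}
Suppose that $\tau$ contains a simple character $\theta$ of $H^1(\beta)$ as in \S\ref{types}. Let $\theta^0$ be the extension of $\theta$ by zero to $U^1$.
\begin{enumerate}
\item For $u\in U^1$ we have $\Theta(u)=d\int_{D^\times/F^\times}\theta^0(xux^{-1})\,d\dot x$.
\item For $1\le j<l(\beta)$, the ratio $b_j/b_{j+1}$ is $q^{n/e}$ if $f\mid j$, and $1$ otherwise.
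\end{enumerate}
\end{lemma}

\begin{proof}
By \S\ref{types}(a), the mean of the $U^1$-conjugates of $\theta^0$ is proportional to the character of an irreducible constituent of $\tau|_{U^1}$. By Clifford theory, the mean of the $D^\times$-conjugates is proportional to $\Theta|_{U^1}$. Comparing values at $1$ gives (1).

From (1) and \S\ref{types}(b) we obtain, for $1\le j\le l(\beta)$,
\[b_j=d^2\int_{D^\times/F^\times}\int_{U^j}\theta^0(u)\overline{\theta^0(xux^{-1})}\,d^\times u\,d\dot x=d^2\,\frac{\operatorname{vol}(H^j)}{[D^\times:I_j]} .\]
Hence $b_j/b_{j+1}=[\mathfrak h^j:\mathfrak h^{j+1}]/[I_{j+1}:I_j]$ for $j<l(\beta)$. The kernel of $\operatorname{ad}\beta$ is $D_E$, so
\[[I_{j+1}:I_j]=\frac{[\mathfrak m_{j+1}:\mathfrak m_j]}{[\mathfrak m_{j+1}\cap D_E:\mathfrak m_j\cap D_E]}=[\operatorname{ad}\beta(\mathfrak m_{j+1}):\operatorname{ad}\beta(\mathfrak m_j)].\]
By the exact sequences for $j$ and $j+1$, this index is
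\[\frac{[(\mathfrak h^{j+1})^*:(\mathfrak h^j)^*]}{[\mathfrak p_D^{-j}\cap D_E:\mathfrak p_D^{1-j}\cap D_E]} .\]
The numerator is $[\mathfrak h^j:\mathfrak h^{j+1}]$. So $b_j/b_{j+1}$ equals the denominator, which is the number stated in (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Put $\alpha_i=q^{-n/e_i}$, $l_{s+1}=\infty$ and $X_{s+1}=0$. For $1\le i\le s$, both $l_{i-1}$ and $l_i$ are divisible by $f_i$. We claim that
\begin{equation}\label{tails}
T_{l_{i-1}+af_i+r+1}=T_{l_{i-1}+1}\,\alpha_i^a\Bigl(1-\frac{r(1-\alpha_i)}{f_i}\Bigr)
\end{equation}
whenever $1\le i\le s+1$, $a\ge0$, $0\le r<f_i$ and $l_{i-1}+af_i+r\le l_i$. For $i=s+1$ this holds because $a_j=d^2$ for $j>l_s$.

Let $i\le s$. Extend $\theta|_{H^{l_{i-1}+1}}$ to a simple character of $H^1(\beta_i)$. Let $\tilde\tau$ be a unitary representation attached to this extension by \S\ref{types}(c), and mark its invariants with a tilde. Then $\tilde t=f_i$ and $\tilde\alpha=\alpha_i$, and
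\[\tilde b_1=\frac{[D^\times:D_{E_i}^\times U^1]}{Q-1}=\frac{f_i\alpha_i}{1-\alpha_i},\qquad \tilde T_1=\frac{f_i^2\alpha_i}{(1-\alpha_i)^2}.\]
The second equality is Lemma \ref{scalar} for $\tilde\tau$. By Lemma \ref{ratio}(2), $\tilde b_{af_i+r+1}=\alpha_i^a\tilde b_1$ for $af_i+r<l_i$. Subtracting these terms from $\tilde T_1$ gives
\[\tilde T_{af_i+r+1}=\tilde T_1\,\alpha_i^a\Bigl(1-\frac{r(1-\alpha_i)}{f_i}\Bigr)\qquad(af_i+r\le l_i).\]
By Lemma \ref{ratio}(1), the functions $\Theta/d$ and $\tilde\Theta/\tilde d$ agree on $U^{l_{i-1}+1}$. So $T_j/d^2=\tilde T_j/\tilde d^{\,2}$ for all $j>l_{i-1}$. As $f_i\mid l_{i-1}$, this proves \eqref{tails}.

Taking $r=0$ and $a=(l_i-l_{i-1})/f_i$ in \eqref{tails}, we get $T_{l_i+1}=SX_i$ by induction on $i$. The sum over $0\le r<f_i$ of the last factor in \eqref{tails} is $(1-\alpha_i)(c_i+1)/2$. Hence
\[\sum_{l_{i-1}<j\le l_i}T_j=\frac{c_i+1}2\,S(X_{i-1}-X_i)\qquad(1\le i\le s+1).\]
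Adding these equalities and using $X_0=1$, we find
\[c_0+1-\frac{2S'}S=c_0-\sum_{i=1}^{s+1}c_i(X_{i-1}-X_i)=\sum_{i=0}^s(c_i-c_{i+1})X_i .\]
Now apply Theorem \ref{intro1}.
\end{proof}

\begin{corollary}\label{bounds}
We have $\delta(\delta-1)/2\le d_{\Sp}\le d(d-1)/2$. The upper bound is attained if and only if $\tau$ is a twist of a depth-zero representation. For $\delta=1,2,3$ we have $d_{\Sp}=0,1,d$ respectively. In particular $d_{\Sp}=1$ if and only if $\delta=2$.
\end{corollary}

\begin{proof}
Let $y_1,\dots,y_\delta$ be the numbers $\alpha^{(e_0-1)/2-k}$ for $0\le k<e_0$, each repeated $t$ times. Their product is $1$. Put $\Delta=\sum_ay_a$ and $\Delta_2=\sum_{a<b}y_ay_b$. Since $\alpha^{e_0}=Q^{-1}$, summing geometric progressions gives
\[\Delta^2=\frac{S(Q-1)^2}Q,\qquad \frac{c_{s+1}}{c_0}=\frac{\sum_ay_a^2}{\Delta^2}=1-\frac{2\Delta_2}{\Delta^2}.\]
Also $SX_s=T_{l_s+1}=d^2Q^{1-l_s}/(Q-1)^2$, so $d^2=\Delta^2Q^{l_s}X_s$. The sequences $c_i$ and $X_i$ are non-increasing. Theorem \ref{closed} therefore gives
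\begin{equation}\label{sandwich}
\Delta_2\,Q^{l_s}X_s^2\le d_{\Sp}\le d^2\Delta_2/\Delta^2 .
\end{equation}
As $[E_i:F]\ge2$ for $1\le i\le s$, we have $X_s\ge Q^{-l_s/2}$. The inequality of the means gives $\Delta\ge\delta$ and $\Delta_2\ge\delta(\delta-1)/2$, and the lower bound follows. By the Cauchy--Schwarz inequality, the right side of \eqref{sandwich} is at most $d^2(1-1/\delta)/2$. If $s\ge1$, then $d>\Delta\ge\delta$, and so $d_{\Sp}<d(d-1)/2$. If $s=0$, then $d=\delta$ and the two bounds coincide.

If $\delta=1$, then $\Delta_2=0$. Suppose $\delta$ is prime. Then either $s=0$, or $s=1$ and $(e_1,f_1)=(e_0,f_0)$. In both cases the first inequality in \eqref{sandwich} is an equality, and
\[d_{\Sp}=\Delta_2\,Q^{l_s(1-2/\delta)},\qquad d=\Delta\,Q^{l_s(1-1/\delta)/2}.\]
For $\delta=2$ we have $\Delta_2=1$. For $\delta=3$ we have $\Delta_2=\sum_ay_a^{-1}=\Delta$.
\end{proof}

\begin{remark}
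Suppose that $s=1$ and that $E_1/F$ is totally ramified of degree $n$, tamely or not. Then
\[d_{\Sp}=\frac{(q^n-1)(q^{n-1}-1)}{(q-1)(q^2-1)}\,q^{(n-2)(l_1-1)} .\]
\end{remark}

\begin{remark}
By Corollary \ref{bounds}, $\dim\St(\tau)_{N,\psi}\ge d(d+1)/2$. So the non-cuspidal irreducible representations of $\GL_2(D)$ with a one-dimensional twisted Jacquet module are the irreducible principal series induced from characters, the $\St(\tau)$ with $d=1$, and the $\Sp(\tau)$ with $\delta=2$. This answers \cite[Question 4]{Pra25} for non-cuspidal representations of $\GL_2(D)$.
\end{remark}

\subsection{The $D^\times$-action in special cases}

\subsubsection{Parametric degree $2$ or $3$}

\begin{theorem}\label{small}
Assume that $n=\delta$ or that $F$ has characteristic zero. Then $\Sp(\tau)_{N,\psi}$ is isomorphic to $\omega_\rho\circ\Nr$ if $\delta=2$, and to $\tau^\vee\otimes(\omega_\rho\circ\Nr)$ if $\delta=3$.
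\end{theorem}

We use one lemma for each of the two hypotheses. The first is a case of Wedderburn's factorization of the minimal polynomial.

\begin{lemma}\label{wedderburn}
Let $h,y\in D$ with $x=hy-yh\ne0$, and put $h'=xhx^{-1}$. If $n=2$, then $h'h=\Nr h$. If $n=3$, then $h'h$ is conjugate to $(\Nr h)h^{-1}$.
\end{lemma}

\begin{proof}
Put $a=\Tr h$. If $n=2$, then $h^2-ah$ is central. Its commutator with $y$ gives $hx+xh=ax$, so $h'=a-h$ and $h'h=\Nr h$.

If $n=3$, write $h^3-ah^2+bh=\Nr h$ with $b\in F$. Take the commutator with $y$ and multiply on the right by $x^{-1}$. This gives $h^2+hh'+h'^2-a(h+h')+b=0$. With $k=a-h-h'$, it reads
\[b=kh'+kh+h'h .\]
Multiplying on the right by $h$ gives $kh'h=h^3-ah^2+bh=\Nr h$. Multiplying on the left by $k$ gives $kh'h=k^3-ak^2+bk$. So $k$ is a root of the minimal polynomial of $h$, and it is conjugate to $h$ by the Skolem--Noether theorem. Finally $h'h=(\Nr h)k^{-1}$.
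\end{proof}

For a representation $\pi$ of $\GL_\delta(D)$, let $\mathrm{Wh}(\pi)$ denote its coinvariants for the upper unipotent subgroup and the character $\psi(\sum_ix_{i,i+1})$. This is a representation of the diagonal $D^\times$. Let $\Sp_\delta(\tau)$ be the irreducible submodule of $\tau\nu_\tau^{(1-\delta)/2}\times\dots\times\tau\nu_\tau^{(\delta-1)/2}$.

\begin{lemma}\label{global}
If $F$ has characteristic zero, then $\mathrm{Wh}(\Sp_\delta(\tau))\simeq\omega_\rho\circ\Nr$.
\end{lemma}

\begin{proof}
This follows from Cai's results by a standard globalization. Choose a number field $k$, a place $u$ with $k_u=F$, and a central division algebra $\mathbb D$ over $k$, split at infinity, with $\mathbb D_u=D$. After an unramified twist, $\rho$ is the component at $u$ of a unitary cuspidal automorphic representation $\Xi$ of $\GL_\delta$. Let $\omega$ be the central character of $\Xi$. Let $\Sigma$ be the transfer to $\GL_\delta(\mathbb D)$ of the Speh representation of $\GL_{n\delta}$ built from $\Xi$. Then $\Sigma_u=\Sp_\delta(\tau)$ by \cite[Proposition 3.7]{Bad08}.

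By \cite[Theorem 1.1]{Cai23}, the space $\mathrm{Wh}(\Sigma_\wp)$ is a line at every finite place $\wp$, and the corresponding global Fourier coefficient $\mathcal W$ is non-zero on $\Sigma$. Let $\chi_\wp\circ\Nr$ be the character of $\mathbb D_\wp^\times$ on this line. Outside a finite set $\mathcal S$ containing $u$ and the infinite places, $\mathbb D_\wp$ is split and $\Xi_\wp=\mu_1\times\dots\times\mu_\delta$. There $\Sigma_\wp$ is induced from the characters $\mu_i\circ\det$ of $\GL_n(k_\wp)$. The open Bruhat cell contributes the character $\prod_i\mu_i\circ\det$ to $\mathrm{Wh}(\Sigma_\wp)$, so $\chi_\wp=\omega_\wp$.

Fix $\varphi\in\Sigma$ with $\mathcal W(\varphi)\ne0$. The functional $\mathcal W$ is invariant under every rational element $\gamma\in\mathbb D^\times$, and $\omega$ is trivial on $k^\times$. Hence
\[\mathcal W(\varphi)=\mathcal W(\Sigma(\gamma_\infty)\varphi)\,\omega_\infty(\Nr\gamma)^{-1}\prod_{\wp\in\mathcal S,\ \wp\nmid\infty}(\chi_\wp\omega_\wp^{-1})(\Nr\gamma).\]
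By weak approximation, we can let $\gamma$ tend to any $h\in D^\times$ at $u$ and to $1$ at the other places of $\mathcal S$. This gives $\chi_u(\Nr h)=\omega_\rho(\Nr h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Suppose first that $n=\delta$. Then $z_0=q^{-1}$ and $\omega_\rho=\omega_\tau$. Fix $h\in D^\times\setminus F^\times$ and let $L=F[h]$, a maximal subfield. We have
\[\tr\bigl((\tau(h)\otimes\tau(h))M(z_0)\bigr)=\int_{D^\times}\psi(x)\Phi(x)|\Nr x|_F\,d^\times x,\qquad\Phi(x)=\Theta(hxhx^{-1}).\]
The space $L^\perp=\{x:\Tr(xL)=0\}$ is the image of $\operatorname{ad}h$, since $L$ is its kernel. By Lemma \ref{wedderburn}, $\Phi$ is constant on $L^\perp\setminus\{0\}$. Its value there is $\Phi_0=d\,\omega_\tau(\Nr h)$ if $n=2$, and $\Phi_0=\omega_\tau(\Nr h)\Theta(h^{-1})$ if $n=3$.

The function $\Phi-\Phi_0$ is locally constant and right $L^\times$-invariant. So its support is $CL^\times$ for a compact set $C\subset D^\times$ disjoint from $L^\perp$. On $L$, the product of $|\Nr y|_F$ and a multiplicative Haar measure is an additive Haar measure. For $R$ large and all $x\in C$, the character $y\mapsto\psi(xy)$ is non-trivial on the lattice $\{y\in L:v(xy)\ge-R\}$. Integrating first along the cosets $xL^\times$, we see that $\Phi-\Phi_0$ contributes nothing to the integral. Therefore
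\begin{equation}\label{gausstrace}
\tr\bigl((\tau(h)\otimes\tau(h))M(z_0)\bigr)=\Phi_0\int_{D^\times}\psi(x)|\Nr x|_F\,d^\times x=\Bigl(\frac1{q-1}-\frac1{Q-1}\Bigr)\Phi_0 .
\end{equation}
By continuity this holds for all $h\in D^\times$.

On the $\sigma$-isotypic part of $\tau\otimes\tau$, the operator $M(z_0)$ has the form $1\otimes M_\sigma$, and $M_\sigma$ is positive semi-definite by Lemma \ref{scalar}. The left side of \eqref{gausstrace} is $\sum_\sigma\tr(M_\sigma)\tr\sigma(h)$. By linear independence of characters, $\tr M_\sigma=0$, and hence $M_\sigma=0$, unless $\sigma$ is the representation named in the theorem. By Lemma \ref{image}, $\Sp(\tau)_{N,\psi}$ is a multiple of that representation. The multiplicity is one by Corollary \ref{bounds}.

Now let $F$ have characteristic zero. For $\delta=2$ the assertion is Lemma \ref{global}. For $\delta=3$, the representation $\Sp_3(\tau)$ embeds in $\Sp(\tau\nu_\tau^{-1/2})\times\tau\nu_\tau$. As in Rodier's heredity theorem, only the open Bruhat cell contributes to $\mathrm{Wh}$ of this induced representation, and it contributes $\Sp(\tau)_{N,\psi}\otimes\tau$. By Lemma \ref{global}, this tensor product contains $\omega_\rho\circ\Nr$. Hence the irreducible representation $\tau^\vee\otimes(\omega_\rho\circ\Nr)$ embeds in $\Sp(\tau)_{N,\psi}$. Both have dimension $d$ by Corollary \ref{bounds}.
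\end{proof}

\subsubsection{The exterior square}
If $\tau$ has depth zero, then $t=d$ and the $\tau_i$ are lines. For even $d$, let $V^\pm$ be the $\pm1$-eigenspaces of $P$ on $V_{d/2}$. Then $V^-$ is a summand of $\bigwedge^2\tau$. The cases of odd $d$ and of $d=2$ in the next theorem are due to Nadimpalli and Sheth \cite[\S4.2]{NS23}.

\begin{theorem}\label{exterior}
Let $\tau$ have depth zero. If $d$ is odd or $\omega_\tau(-1)=(-1)^m$, then $\Sp(\tau)_{N,\psi}\simeq\bigwedge^2\tau$. Otherwise $\Sp(\tau)_{N,\psi}$ is obtained from $\bigwedge^2\tau$ by replacing $V^-$ with $V^+$, and it is not isomorphic to $\bigwedge^2\tau$.
\end{theorem}

\begin{proof}
Let $\chi_i$ be the character of $U/U^1=\mathbb F_Q^\times$ on $\tau_i$, and write $G(\eta)=\sum_{x\in\mathbb F_Q^\times}\eta(x)\psi(x)$. Here $z_0^d=Q^{-1}$ and
\[M(z_0)=M_0+\frac Q{Q-1}\sum_{r=1}^dz_0^rp_r,\qquad M_0=\frac{G(\chi_i\chi_j^{-1})}{Q-1}\,P\quad\text{on }\tau_i\otimes\tau_j .\]
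Since $G(1)=-1$, the operator $M(z_0)$ vanishes on $V_0$.

Let $0<r<d/2$. On the plane spanned by $\tau_i\otimes\tau_{i+r}$ and $\tau_{i+r}\otimes\tau_i$, the hermitian operator $(Q-1)M(z_0)$ has diagonal entries $Qz_0^r$ and $Qz_0^{d-r}$. Its off-diagonal entries have absolute value $Q^{1/2}$, so it has rank one. Thus $M(z_0)$ maps $V_r$ isomorphically onto the image of $V_r\oplus V_{-r}$. The map $1-P$ likewise identifies $V_r$ with the antisymmetric part of $V_r\oplus V_{-r}$. This settles the case of odd $d$.

Let $d$ be even. We have $\chi_i=\xi\circ\mathrm N_{\mathbb F_Q/\mathbb F_{q^d}}$, where $\xi$ is a character of $\mathbb F_{q^d}^\times$ with $d$ distinct Galois conjugates, and $\chi_{i+d/2}=\chi_i^{q^{d/2}}$. The character $\xi^{1-q^{d/2}}$ is non-trivial, and it is trivial on $\mathbb F_{q^{d/2}}^\times$. By Stickelberger's evaluation, its Gauss sum over $\mathbb F_{q^d}$ is $q^{d/2}\xi(-1)$. (This is the computation in \cite[\S4.2]{NS23}, with $q$ replaced by $q^{d/2}$.) As $\xi(-1)^m=\omega_\tau(-1)$, the Hasse--Davenport relation gives
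\[G(\chi_i\chi_{i+d/2}^{-1})=\epsilon\,Q^{1/2},\qquad\epsilon=(-1)^{m-1}\omega_\tau(-1).\]
So $(Q-1)M(z_0)=Q^{1/2}(1+\epsilon P)$ on $V_{d/2}$, and its image is $V^\epsilon$. Finally, the trace of $\varpi^{d/2}$ on $V^\pm$ is $\pm\Theta(\varpi^d)/2$. This is non-zero because $\tau(\varpi^d)$ is a scalar. Hence $V^+\not\simeq V^-$.
\end{proof}

When $d$ is even and $\tau$ has depth zero, $n$ is even, so twisting $\tau$ does not change $\omega_\tau(-1)$. Theorem \ref{exterior} and the equality case of Corollary \ref{bounds} therefore give Theorem \ref{intro3}(2).

\end{document}
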